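\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Que}[Le]{Question}
\theoremstyle{definition}
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Ex}[Le]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{T}}
\newcommand{\Bell}{\mathbb{B}}
\newcommand{\Lin}{\mathrm{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\MV}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{$\Phi$-inequalities for martingale fractional integration:\\ a complete criterion and a sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
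\maketitle

\begin{abstract}
We find necessary and sufficient conditions for Maz'ya's $\Phi$-inequality for a fractional martingale transform. The transform is arbitrary, and the homogeneous function $\Phi$ need not be continuous. We also show, by means of an explicit Bellman supersolution, that the best constant in Stolyarov's model inequality on the triadic filtration is $3\sqrt3/2$.
\end{abstract}

\section{Introduction}
Maz'ya asked in~\cite{Mazya} whether the estimate
\begin{equation}\label{Euclid}
\Big|\int_{\R^d}\Phi(\nabla f)\Big|\lesssim\|\Delta f\|_{L_1}^{\frac d{d-1}},\qquad f\in C_0^\infty(\R^d),
\end{equation}
is valid for positively $\frac d{d-1}$-homogeneous functions $\Phi$ with zero mean on the unit sphere. Here $A\lesssim B$ stands for $A\le CB$, where $C$ depends only on the fixed data of the problem. Any further dependence will be shown by a subscript.

Stolyarov~\cite{St} introduced a martingale model of~\eqref{Euclid}. He proved the model inequality under three assumptions: $\Phi$ is locally Lipschitz, the transform is weakly canceling, and $\Phi$ satisfies a cancellation condition. He left open whether weak cancellation is needed, and he asked for the sharp constant in the simplest example.

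The later work known to us concerns the Euclidean setting. Inequality~\eqref{Euclid} was proved in~\cite{StEuclid}, and versions on domains were obtained in~\cite{StDomains} and~\cite{LZ1}. The closest recent result is due to Long and Zou~\cite{LZ2}: for a large class of convolution kernels and for scalar sources, a $\Phi$-inequality holds if and only if it passes a test on point masses. All these criteria assume that $\Phi$ is Lipschitz on the sphere. For sharp constants in the case of quadratic forms on the plane, see~\cite{MS}.

We return to the martingale problem and remove the assumptions on both the transform and the regularity of $\Phi$. Theorem~\ref{MainTh} describes the pairs for which the inequality holds by three conditions. The first is a test on point masses. The other two are automatic for Lipschitz functions, and they identify the exact regularity the inequality requires. It follows that weak cancellation is not necessary, and that point masses do not decide the matter once $\Phi$ is slightly less than Lipschitz. Theorem~\ref{SharpTh} gives the sharp constant asked for in~\cite{St}. We find the corresponding Bellman function only on a part of its domain.

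The results are stated in Section~\ref{s2}, and the Bellman function is discussed in Section~\ref{s3}. Sections~\ref{s4}, \ref{s5}, and~\ref{s6} contain the proof of the criterion. Section~\ref{s7} completes the computation of the sharp constant and may be read right after Section~\ref{s3}. Some remarks are collected in Section~\ref{s8}.

\section{Definitions and results}\label{s2}
We work in the setting of~\cite{St}; see~\cite{ASW} for the underlying model. Fix $m\ge2$ and $p\in(1,\infty)$, and put
\[
\alpha=\frac{p-1}{p},\qquad q=m^{-1/p}.
\]
Consider a filtration that starts with the trivial algebra and splits each atom into $m$ children of equal probability. We label the atoms of generation $n$ by words $\omega$ of length $n$ in the alphabet $[1\,..\,m]$, so the children of $\omega$ are $\omega1,\ldots,\omega m$. A real martingale $F$ is \emph{simple} if $F_n=F_\infty$ for all $n\ge N$. We then say that its depth is at most $N$, and we write $\|F\|=\E|F_\infty|$ for its $L_1$-norm. All martingales below are simple.

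Let $V\subset\R^m$ consist of the vectors whose coordinates sum to zero, and let $\Lin\colon V\to V\otimes\R^\ell$ be a non-zero linear map. Extend it to $\R^m$ by $\Lin(1,\ldots,1)=0$ and write
\[
(\Lin\xi)_i=\sum_{j=1}^m b_{ij}\xi_j,\qquad b_{ij}\in\R^\ell,\qquad \sum_ib_{ij}=\sum_jb_{ij}=0.
\]
The fractional transform $U=\BB_\alpha[F]$ is the martingale given by $U_0=0$ and
\begin{equation}\label{Transform}
U_{n+1}(\omega i)=U_n(\omega)+m^{-\alpha(n+1)}\sum_jb_{ij}F_{n+1}(\omega j).
\end{equation}
Its limit is also denoted by $\BB_\alpha[F]$. Its values lie in the span of the $b_{ij}$, so we assume, with no loss of generality, that this span is $\R^\ell$.

Let $\Phi\colon\R^\ell\to\R$ be positively $p$-homogeneous, that is, $\Phi(\lambda y)=\lambda^p\Phi(y)$ for $\lambda>0$. The inequality in question is
\begin{equation}\label{MainIneq}
\big|\E\,\Phi(\BB_\alpha[F])\big|\lesssim\|F\|^p.
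\end{equation}
The main theorem of~\cite{St} says that~\eqref{MainIneq} holds if $\Phi$ is locally Lipschitz and
\begin{equation}\label{Old}
b_{jj}=0,\qquad \sum_{i\ne j}\Phi(\pm b_{ij})=0\qquad\text{for all }j.
\end{equation}
The first identity is the weak cancellation of $\Lin$. The arXiv version of~\cite{St} displays only the plus sign in the second one. Both signs are needed, since $F$ may be replaced with $-F$.

For a general $\Lin$, the diagonal entries accumulate along the path that leads to a point mass. To keep track of them, we introduce the compact set
\[
\A=\Big\{\sum_{r\ge0}q^rb_{k_rk_r}\ \Big|\ k_0,k_1,\ldots\in[1\,..\,m]\Big\}.
\]
\begin{Def}
An orbit consists of a point $u_0\in\A$ and a sequence $j_1,j_2,\ldots$ in $[1\,..\,m]$. It generates the vectors
\[
u_s=qu_{s-1}+b_{j_sj_s}\in\A,\qquad v_{s,i}=qu_{s-1}+b_{ij_s},\qquad s\ge1,\ i\ne j_s.
\]
The orbit is $n$-periodic if $u_n=u_0$ and $j_{s+n}=j_s$ for all $s$. The set of all possible vectors $v_{s,i}$ is denoted by
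\[
K=\{qu+b_{ij}\mid u\in\A,\ i\ne j\}.
\]
\end{Def}
Every word $j_1\ldots j_n$ generates exactly one $n$-periodic orbit, namely the one with $u_0=(1-q^n)^{-1}\sum_{s=1}^nq^{n-s}b_{j_sj_s}$. We write $\Delta_h\Phi(y)=\Phi(y+h)-\Phi(y)$.

\begin{Def}
The function $\Phi$ is $\Lin$-admissible if it has the following three properties.
\begin{itemize}
\item[\textup{(P)}] For every $n$ and every $n$-periodic orbit,
\[
\sum_{s=1}^n\sum_{i\ne j_s}\Phi(v_{s,i})=0.
\]
\item[\textup{(Z)}] The function $\Phi$ is locally bounded and satisfies the Zygmund condition at the points of $K$:
\[
|\Delta_h\Delta_{h'}\Phi(v)|\lesssim|h|+|h'|,\qquad v\in K,\quad |h|,|h'|\le1.
\]
\item[\textup{(L)}] Uniformly over all orbits, all $k\ne j_1$, and all $t\in[-1,1]$,
\[
\Big|\sum_{i\ne j_1}\Delta_{tw_i}\Phi(v_{1,i})+\sum_{s\ge2}q^{s-1}\sum_{i\ne j_s}\Delta_{tw_{j_1}}\Phi(v_{s,i})\Big|\lesssim|t|,
\]
where $w_i=qu_0+b_{ik}$.
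\end{itemize}
\end{Def}
Condition (L) controls the effect of a small mass $t$ that leaks from a point mass into the neighboring atom $k$. Our main result is the following.

\begin{Th}\label{MainTh}
Let $\Lin$ be arbitrary and let $\Phi$ be positively $p$-homogeneous. If $p$ is an integer, assume that $\Phi$ is Lebesgue measurable or locally bounded. Then~\eqref{MainIneq} holds for all simple martingales if and only if both $\Phi$ and $\Phi(-\,\cdot)$ are $\Lin$-admissible.
\end{Th}
The proviso about integer $p$ cannot be omitted; see Remark~\ref{Wild}. The criterion simplifies in two cases.

\begin{Cor}\label{LipCor}
Let $\Phi$ be locally bounded and let $|\Delta_h\Phi(\pm v)|\lesssim|h|$ for $v\in K$ and $|h|\le1$. For example, $\Phi$ may be locally Lipschitz. Then~\eqref{MainIneq} holds if and only if $\Phi$ and $\Phi(-\,\cdot)$ satisfy \textup{(P)}.
\end{Cor}
Indeed, (Z) and (L) then follow from the triangle inequality. This corollary is a martingale counterpart of the point mass criterion of~\cite{LZ2}.

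\begin{Cor}\label{FiniteCor}
Let $b_{jj}=b$ for all $j$, as is the case when $\Lin$ is weakly canceling. Put $V_{ij}=b_{ij}+\frac{q}{1-q}b$. Then $\Phi$ is $\Lin$-admissible if and only if \textup{(Z)} holds on the finite set $K=\{V_{ij}\mid i\ne j\}$ and, for all $j$, $j'$, and $k\ne j$,
\begin{gather}
\sum_{i\ne j}\Phi(V_{ij})=0,\label{Finite0}\\
\Big|\sum_{i\ne j}\Phi(V_{ij}+tV_{ik})+\frac q{1-q}\sum_{i\ne j'}\Phi(V_{ij'}+tV_{jk})\Big|\lesssim|t|,\qquad|t|\le1.\label{Finite1}
\end{gather}
\end{Cor}
\begin{proof}
The set $\A$ is a single point, so $v_{s,i}=V_{ij_s}$ and $w_i=V_{ik}$. Thus (P) is equivalent to~\eqref{Finite0}. Given~\eqref{Finite0}, the sum in~\eqref{Finite1} is the sum in (L) for the sequence $j,j',j',\ldots$ The sum for any other sequence with $j_1=j$ is a convex combination of these.
\end{proof}

\begin{Ex}
Weak cancellation is not necessary. Let $m=4$, $\ell=1$, and $p=2$. Let $b_{ij}$ equal $1,2,3,-6$ when $i-j$ equals $0,1,2,3$ modulo $4$, respectively. Then $q=\frac12$, and for each $j$ the numbers $V_{ij}$, $i\ne j$, are $3,4,-5$. Since $3^2+4^2=5^2$, the function $\Phi(t)=t|t|$ satisfies~\eqref{MainIneq}, although both identities in~\eqref{Old} fail.
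\end{Ex}

\begin{Ex}
Point masses alone do not decide~\eqref{MainIneq}. Let $m=4$, identify $\R^2$ with $\mathbb C$, and put $\beta_0=0$ and $\beta_r=e^{2\pi\mathrm{i}r/3}$ for $r=1,2,3$. Use $\{0,1,2,3\}$ as the alphabet, equip it with the structure of one of the groups $\Z_2\times\Z_2$ and $\Z_4$, and set $b_{ij}=\beta_{i-j}$. This gives two weakly canceling operators, which transform a point mass into equally distributed random variables. Let
\[
\Phi(\rho e^{\mathrm{i}\theta})=\rho^p\sin3\theta\,\log|\sin3\theta|.
\]
This odd function vanishes at the $\beta_r$. For $r\ne0$ and $|h|\lesssim\delta\le1$, we have
\[
\Phi(\beta_r+h)=3\det(\beta_r,h)\log\delta+O(\delta).
\]
Hence (P) and (Z) hold. Since $\sum_r\beta_r=0$, the sum in~\eqref{Finite1} with $j=0$ equals
\[
3t\log|t|\sum_{i\ne0}\det(\beta_i,\beta_{i-k})+O(|t|),
\]
and the other values of $j$ give the same sums. For $\Z_2\times\Z_2$, the two non-zero determinants cancel, so~\eqref{MainIneq} \emph{holds}. For $\Z_4$ and $k=1$, they add up to $-\sqrt3$, so~\eqref{MainIneq} \emph{fails}.

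For both operators, Corollary~\ref{LipCor} gives~\eqref{MainIneq} for $\Phi=\rho^p\psi(\theta)\sin3\theta$, where $\psi$ is any bounded function on the circle.
\end{Ex}

\begin{Ex}\label{Triadic}
This is the model example of~\cite{St}. Let $m=3$, $\ell=1$, $p=2$, and
\[
\Lin(\xi_1,\xi_2,\xi_3)=(\xi_3-\xi_2,\ \xi_1-\xi_3,\ \xi_2-\xi_1),\qquad\Phi(t)=t|t|.
\]
\end{Ex}
The question that closes~\cite{St} asks, in particular, for the best constant in this example.

\begin{Th}\label{SharpTh}
In the setting of Example~\textup{\ref{Triadic}}, every simple martingale satisfies
\begin{equation}\label{Sharp}
\Big|\E\,\BB_{\frac12}[F]\,\big|\BB_{\frac12}[F]\big|\Big|\le\frac{3\sqrt3}{2}\|F\|^2-\frac{\sqrt3}{2}F_0^2.
\end{equation}
The best constant in~\eqref{MainIneq} is $3\sqrt3/2$. For non-negative martingales, the best constant is $\sqrt3$.
\end{Th}

\section{Bellman function}\label{s3}
Following~\cite{St}, we put
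\[
S(y,F)=\E\,\Phi(y+\BB_\alpha[F]),\qquad \Bell(x,y,z)=\sup\{S(y,F)\mid F_0=x,\ \|F\|=z\},
\]
where $y\in\R^\ell$ and $|x|\le z$. Both $S$ and $\Bell$ are positively $p$-homogeneous. Adding a constant to $F$ does not change $S(y,F)$, and $S(y,F)=\Phi(y)$ for constant $F$.

It is convenient to use masses instead of averages. For an atom $\omega$ of generation $n$, let
\[
x_\omega=\E F_\infty\chi_\omega,\qquad y_\omega=q^n\big(y+(\BB_\alpha[F])_n(\omega)\big),\qquad z_\omega=\E|F_\infty|\chi_\omega.
\]
Then $y_\varnothing=y$, and~\eqref{Transform} becomes
\begin{equation}\label{Rec}
y_{\omega i}=qy_\omega+\sum_jb_{ij}x_{\omega j}.
\end{equation}
Let $F^\omega$ be the martingale that gives the mass $x_{\omega\omega'}$ to each atom $\omega'$. Thus $F^\omega_0=x_\omega$ and $\|F^\omega\|=z_\omega$. Since $q^p=1/m$, the quantity $S(y,F)$ is the sum of $\Phi(y_\omega)$ over any sufficiently late generation. Consequently,
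\begin{equation}\label{Partition}
S(y,F)=\sum_{\omega\in\Pi}S(y_\omega,F^\omega)
\end{equation}
for every finite partition $\Pi$ of the probability space into atoms.

The martingales $F^1,\ldots,F^m$ may be prescribed independently. Therefore, $G=\Bell$ satisfies the \emph{main inequality}
\begin{equation}\label{MI}
G\Big(\sum_jx_j,\ y,\ \sum_jz_j\Big)\ge\sum_iG\Big(x_i,\ qy+\sum_jb_{ij}x_j,\ z_i\Big),\qquad|x_j|\le z_j.
\end{equation}
A real function $G$ that satisfies~\eqref{MI} and the bound $G(x,y,|x|)\ge\Phi(y)$ is called a \emph{supersolution}. Applying~\eqref{MI} generation by generation, we see that every supersolution majorizes $\Bell$. This is Burkholder's method~\cite{Burk} in the form used in~\cite{St}.

\begin{Th}\label{Super}
In the setting of Example~\textup{\ref{Triadic}}, the function
\begin{equation}\label{G}
G(x,y,z)=\frac{\Phi(y+x)+\Phi(y-x)}2+\sqrt3\,y_+(3z-|x|)+\frac{\sqrt3}2(3z^2-x^2)
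\end{equation}
is a supersolution. Here $y_\pm=\max(\pm y,0)$.
\end{Th}
We prove this theorem in Section~\ref{s7}.

\begin{proof}[Proof of Theorem~\ref{SharpTh}]
Inequality~\eqref{Sharp} is the bound $S(0,\pm F)\le G(\pm F_0,0,\|F\|)$. For sharpness, it suffices to show that $\Bell(1,0,1)\ge\sqrt3$ and $\Bell(0,0,1)\ge3\sqrt3/2$. Put
\[
P(y)=\Bell(1,y,1),\qquad\kappa=\frac{4q}{1-q}=2+2\sqrt3,\qquad\gamma=\inf_{0\le y\le1}\big(P(y)-\kappa y\big).
\]
The number $\gamma$ is finite. Let $y\in[0,1]$. We use~\eqref{MI} with $z_j=|x_j|$. The masses $(1,0,0)$ give
\[
P(y)\ge P(qy)+\Phi(qy+1)+\Phi(qy-1)=P(qy)+4qy.
\]
Hence $P(y)-\kappa y\ge P(q^ny)-\kappa q^ny$ for all $n$. Now fix $t\in(0,\frac12)$. For large $n$ and $s=q^{n+1}y$, the masses $(t,1-t,0)$ give
\begin{align*}
P(q^ny)&\ge\Phi(s-1+t)+\Bell(1-t,s+t,1-t)+\Phi(s+1-2t)\\
&\ge\Phi(s-1+t)+\gamma(1-t)^2+\kappa(1-t)(s+t)+\Phi(s+1-2t).
\end{align*}
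We let $n\to\infty$ and take the infimum over $y$:
\[
\gamma(2t-t^2)\ge-(1-t)^2+\kappa t(1-t)+(1-2t)^2=(\kappa-2)t+O(t^2).
\]
Letting $t\to0$, we get $\gamma\ge\sqrt3$. Together with Theorem~\ref{Super}, this yields
\begin{equation}\label{Exact}
\Bell(1,y,1)=\sqrt3+(2+2\sqrt3)y,\qquad0\le y\le1.
\end{equation}
Changing the sign of $F$ and interchanging the letters $1$ and $2$ in all words only permutes the numbers $y_\omega$ within each generation. So $\Bell$ is even in $x$. The masses $(\frac12,-\frac12,0)$ now give
\[
\Bell(0,0,1)\ge2\,\Bell(\tfrac12,\tfrac12,\tfrac12)+\Phi(-1)=\frac{2+3\sqrt3}2-1=\frac{3\sqrt3}2.\qedhere
\]
\end{proof}

\section{Auxiliary estimates for differences}\label{s4}
Let $\hat K=\{av\mid a\in[-1,1],\ v\in K\}$. The first lemma says that under (Z) the increments of $\Phi$ at the points of $\hat K$ are almost linear. The argument is the standard one for quasi-linear maps; see~\cite{Kalton}.

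\begin{Le}\label{Quasi}
Let $\Phi$ and $\Phi(-\,\cdot)$ satisfy \textup{(Z)}. Let $\zeta\in\hat K$, $R\ge1$, and $\theta\in[0,1]$. If $|h|+|h'|\le R$ and $\sum_{r=0}^n|h_r|\le R$, then
\begin{align}
|\Delta_h\Phi(\zeta+h')-\Delta_h\Phi(\zeta)|&\lesssim_R|h|+|h'|,\label{Q0}\\
\Big|\Delta_{h_0+\ldots+h_n}\Phi(\zeta)-\sum_r\Delta_{h_r}\Phi(\zeta)\Big|&\lesssim_R\sum_r(r+1)|h_r|,\label{Q1}\\
|\Delta_h\Phi(\zeta)|&\lesssim_R|h|^{1/2},\label{Q2}\\
|\Delta_{\theta h}\Phi(\zeta)-\theta\Delta_h\Phi(\zeta)|&\lesssim_R\theta^{1/2}|h|.\label{Q3}
\end{align}
\end{Le}
\begin{proof}
Put $\Lambda(h)=\Delta_h\Phi(\zeta)$ for $|h|\le R$ and $\Lambda(h)=0$ otherwise. Then $|\Lambda|\lesssim_R1$. We claim that
\[
|\Lambda(h+h')-\Lambda(h)-\Lambda(h')|\lesssim_R\delta,\qquad\delta=|h|+|h'|,
\]
for all $h,h'\in\R^\ell$. Let $\zeta=av$ with $v\in K$ and $|a|\le1$. If $\delta\le|a|$, the claim follows from (Z) by homogeneity. If $|a|<\delta\le1$, every value of $\Phi$ involved is $O(\delta^p)$. If $\delta>1$, we use that $\Lambda$ is bounded. The claim contains~\eqref{Q0}. Splitting off $h_0$, then $h_1$, and so on, we obtain~\eqref{Q1}.

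The claim with $h=h'$ gives, by iteration,
\begin{equation}\label{Dyadic}
|\Lambda(2^{-r}h)-2^{-r}\Lambda(h)|\lesssim_Rr2^{-r}|h|.
\end{equation}
Since $\Lambda$ is bounded, $|\Lambda(h)|\lesssim_R|h|\log(2/|h|)$ for $|h|\le1$, and~\eqref{Q2} follows. Finally, write $\theta>0$ in binary notation, with leading term $2^{-r_0}$. Apply~\eqref{Q1} to the first $n$ terms of the corresponding expansion of $\theta h$ and the remainder. Use~\eqref{Dyadic} for these terms and~\eqref{Q2} for the remainder, and let $n\to\infty$. The total error is $O_R((r_0+1)2^{-r_0}|h|)$, which proves~\eqref{Q3}.
\end{proof}

Since the $b_{ij}$ span $\R^\ell$, every $h\in\R^\ell$ may be written as
\begin{equation}\label{Span}
h=\sum_{j=1}^m(\Lin\xi^j)_j,\qquad\xi^j\in V,\quad|\xi^j|\lesssim|h|.
\end{equation}
For an arbitrary function $\varphi\colon\R^\ell\to\R$, we define the mean value defect
\[
\MV\varphi(y,\xi)=\sum_{i=1}^m\varphi\big(y+(\Lin\xi)_i\big)-m\varphi(y).
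\]
It controls the differences of $\varphi$ of a high order.

\begin{Le}\label{Newton}
Let $M=m^2$. There is a constant $C$, depending only on $\Lin$, such that for every function $\varphi$,
\[
|\Delta_h^M\varphi(y)|\le C\sup\big\{|\MV\varphi(y',\xi)|\ \big|\ |y'-y|+|\xi|\le C|h|\big\}.
\]
\end{Le}
\begin{proof}
Let $I\subset\R[X_1,\ldots,X_m]$ be the ideal generated by the polynomials $P_k=\sum_iX_i^k-m$, $k=1,\ldots,m$. By Newton's identities, each elementary symmetric polynomial is congruent modulo $I$ to its value at $(1,\ldots,1)$. Thus $\prod_i(Z-X_i)\equiv(Z-1)^m$. Taking $Z=X_j$, we get $(X_j-1)^m\in I$.

Substitute the translation by $(\Lin\xi)_i$ for $X_i$. Then $P_k$ becomes the operator $\varphi\mapsto\MV\varphi(\cdot,k\xi)$. Hence $\Delta^m_{(\Lin\xi)_j}\varphi(y)$ is a finite linear combination, with fixed coefficients, of values $\MV\varphi(y',k\xi)$ with $|y'-y|\lesssim|\xi|$.

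Now use~\eqref{Span} and put $h_j=(\Lin\xi^j)_j$. The operator $\Delta_h$ is the sum over $j$ of $\Delta_{h_j}$ composed with the translation by $h_1+\ldots+h_{j-1}$. Each term in the expansion of the $M$th power of this sum contains a factor $\Delta_{h_j}^m$ for some $j$, and the lemma follows.
\end{proof}

\section{Necessity}\label{s5}
Throughout this section, we assume that~\eqref{MainIneq} holds. It then holds for $\Phi(-\,\cdot)$ too, so everything we prove applies to both functions. The first lemma allows us to move the starting point $y$ at a linear cost.

\begin{Le}\label{Steer}
For any $h\in\R^\ell$ and any $F$, there are martingales $F'$ and $F''$ with zero means and with norms $O(|h|+\|F\|)$ such that
\[
S(y,F'')-S(y,F')=m^{-m}\big(S(y+h,F)-\Phi(y+h)\big)\qquad\text{for all }y.
\]
\end{Le}
\begin{proof}
Let $\omega$ be the word $12\ldots m$, and let the $\xi^j$ be as in~\eqref{Span}. Let $F'_0=0$. For $j\le m$, let the $j$th difference of $F'$ equal $m^{\alpha j}\xi^j$ on the atom $1\ldots(j-1)$ and vanish elsewhere. Let the later differences vanish. Then $\BB_\alpha[F']=h$ on $\omega$, so $y_\omega=q^m(y+h)$. Let $F''$ coincide with $F'$ outside $\omega$, and let $(F'')^\omega=(F')^\omega+q^m(F-F_0)$. The identity follows from~\eqref{Partition} and homogeneity.
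\end{proof}
For the martingale $F$ of depth one with $F_1=m^\alpha\xi$, we have
\begin{equation}\label{OneStep}
S(y,F)-\Phi(y)=\tfrac1m\MV\Phi(y,\xi).
\end{equation}

\begin{Le}\label{Bounded}
The function $\Phi$ is locally bounded, and $|S(y,F)|\lesssim(|y|+\|F\|)^p$.
\end{Le}
\begin{proof}
Lemma~\ref{Steer} with $y=0$ gives $|S(h,F)-\Phi(h)|\lesssim(|h|+\|F\|)^p$, so it suffices to prove the first assertion. By~\eqref{OneStep} and Lemma~\ref{Newton},
\[
|\Delta_h^M\Phi(y)|\lesssim(|y|+|h|)^p.
\]
By homogeneity, $\Delta_h^M\Phi(0)=c\,\Phi(h)$, where $c$ is the $M$th difference of $t^p$ at zero:
\[
c=p(p-1)\cdots(p-M+1)\int_{[0,1]^M}(t_1+\ldots+t_M)^{p-M}\,dt.
\]
If $p$ is not an integer, then $c\ne0$ and we are done.

If $\Phi$ is measurable, choose $L$ so that the set $\{|y|\le M+1,\ |\Phi(y)|>L\}$ has measure less than $1/M$ times that of the unit ball. For each $y$ in the unit ball, there is then $h$ in the unit ball such that $|\Phi(y+kh)|\le L$ for $k=1,\ldots,M$. Hence $|\Phi(y)|\le2^ML+O(1)$.
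\end{proof}

The next lemma is the key step. A configuration that reproduces itself on a smaller atom may be repeated many times, and this turns the bound $O(1)$ into a linear one.

\begin{Le}\label{Loop}
Let $|y|\le R$, and let $\omega\ne\varnothing$ be an atom on which $F_\infty$ is constant. Suppose that
\[
x_\omega=1,\qquad y=F_0\,y_\omega,\qquad c:=\|F\|-1\le\tfrac12.
\]
Then the quantity $g=S(y,F)-\Phi(y_\omega)$ satisfies $|g|\lesssim_Rc$.
\end{Le}
\begin{proof}
Put $\lambda=F_0$, so that $|\lambda-1|\le c$. Let $F^{(0)}$ be the constant $\lambda$. Let $F^{(N+1)}$ be obtained from $F$ by replacing $F^\omega$ with $\lambda^{-1}F^{(N)}$, which has the same mean. By~\eqref{Partition}, $S(y,F^{(N+1)})=g+\lambda^{-p}S(y,F^{(N)})$. Therefore,
\[
S(y,F^{(N)})=g\sum_{r<N}\lambda^{-pr}+\lambda^{-pN}\Phi(y),\qquad\|F^{(N)}\|=c\sum_{r<N}\lambda^{-r}+\lambda^{1-N}.
\]
If $Nc\le1$, then $\frac14\le\lambda^r\le3$ for $0\le r\le N$, and Lemma~\ref{Bounded} gives $N|g|\lesssim_R1$. We take $N=\lfloor1/c\rfloor$, or let $N\to\infty$ if $c=0$.
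\end{proof}

We will also need to approximate orbits by periodic ones. Given an orbit with $u_0=\sum_rq^rb_{k_rk_r}$, consider the $2n$-periodic orbit generated by the word
\begin{equation}\label{Closing}
j_1\ldots j_n\,k_{n-1}\ldots k_1k_0,
\end{equation}
and mark its vectors with tildes. Then $|\tilde u_0-u_0|\lesssim q^n$, and so $|\tilde v_{s,i}-v_{s,i}|\lesssim q^n$ for $s\le n$. In particular, the vectors $v_{1,i}$ of periodic orbits are dense in $K$.

\begin{proof}[Proof of necessity in Theorem~\ref{MainTh}]
\emph{Condition \textup{(P)}.} Take an $n$-periodic orbit. Let $y=u_0$, $\omega=j_1\ldots j_n$, and $F_\infty=m^n\chi_\omega$. By~\eqref{Rec}, $y_{j_1\ldots j_s}=u_s$ and $y_{j_1\ldots j_{s-1}i}=v_{s,i}$. Lemma~\ref{Loop} applies with $c=0$, and $g$ is the sum in (P).

\medskip
\emph{Condition \textup{(Z)}.} In the same construction, fix $i\ne j_1$ and replace $F^i=0$ with a martingale $F'$ that has zero mean and norm at most $\frac12$. Nothing changes outside the atom $i$. By (P), we now have $g=S(v,F')-\Phi(v)$, where $v=v_{1,i}$. Lemma~\ref{Loop} gives
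\[
|S(v,F')-\Phi(v)|\lesssim\|F'\|.
\]
By Lemma~\ref{Steer} and~\eqref{OneStep}, it follows that $|\MV\Phi(v+h,\xi)|\lesssim|h|+|\xi|$ whenever $|h|+|\xi|$ is less than a fixed constant. This holds uniformly for $v$ in a dense subset of $K$.

Let $d(y)=\dist(y,K)$ and $\varphi=\Phi\chi_{\{d\le2\}}$. Then
\[
|\MV\varphi(y,\xi)|\lesssim d(y)+|\xi|\qquad\text{for all }y\text{ and }\xi.
\]
Indeed, we have just proved this when the right hand side is small, and otherwise it holds because $\varphi$ is bounded. By Lemma~\ref{Newton}, the estimate
\begin{equation}\label{Order}
|\Delta_h^r\varphi(y)|\lesssim d(y)+|h|,\qquad y,h\in\R^\ell,
\end{equation}
is true for $r=M$. We lower the order by Marchaud's argument~\cite{Marchaud}. Let $r\ge2$ and assume~\eqref{Order} for $r+1$. Since $\Delta_{2h}^r=(2+\Delta_h)^r\Delta_h^r$, we have
\[
|\Delta_h^r\varphi(y)-2^{-r}\Delta_{2h}^r\varphi(y)|\lesssim d(y)+|h|.
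\]
We iterate this estimate and use that $\varphi$ is bounded:
\[
|\Delta_h^r\varphi(y)|\lesssim\sum_{n\ge0}2^{-rn}\big(d(y)+2^n|h|\big)\lesssim d(y)+|h|.
\]
Thus~\eqref{Order} holds for $r=2$. Now (Z) follows from the identity
\[
\Delta_h\Delta_{h'}\varphi(v)=\Delta^2_{(h+h')/2}\varphi(v)-\Delta^2_{(h'-h)/2}\varphi(v+h).
\]

\emph{Condition \textup{(L)}.} Lemma~\ref{Quasi} is now available. Fix an orbit, $k\ne j_1$, and $t$. Since $\Phi$ is locally bounded, we may assume $|t|\le\frac12$. Let $n$ be large, let $\omega$ be the word~\eqref{Closing}, and put
\[
F_\infty=m^{2n}\chi_\omega+tm\chi_k,\qquad y=(1+t)\tilde u_0+e,\qquad h_i=t(q\tilde u_0+b_{ik})+qe,
\]
where the vector $e$ is to be chosen. By~\eqref{Rec}, $y_i=\tilde v_{1,i}+h_i$ for $i\ne j_1$. The atoms that leave the path to $\omega$ at a step $s\ge2$ carry the values $\tilde v_{s,i}+q^{s-1}h_{j_1}$, and $y_\omega=\tilde u_0+q^{2n-1}h_{j_1}$.

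The requirement $y=F_0y_\omega$ reads $e=(1+t)q^{2n-1}h_{j_1}$. For large $n$, this linear equation has a solution with $|e|\lesssim q^{2n}|t|$. With this choice, $h_i=tw_i+O(q^n|t|)$. Lemma~\ref{Loop} gives $|g|\lesssim|t|$. We subtract the vanishing sum (P) from $g$ and apply~\eqref{Q3} with $\theta=q^{s-1}$:
\[
\Big|\sum_{i\ne j_1}\Delta_{h_i}\Phi(\tilde v_{1,i})+\sum_{s=2}^{2n}q^{s-1}\sum_{i\ne\tilde j_s}\Delta_{h_{j_1}}\Phi(\tilde v_{s,i})\Big|\lesssim|t|.
\]
For $s\le n$, replace $\tilde v_{s,i}$ with $v_{s,i}$ and $h_i$ with $tw_i$. By~\eqref{Q0}, \eqref{Q1}, and~\eqref{Q2}, each difference changes by $O(|t|+q^{n/2})$, and the weights $q^{s-1}$ are summable. The terms with $s>n$ contribute $O(q^n)$, both here and in (L). Hence the sum in (L) is $O(|t|+q^{n/2})$, and it remains to let $n\to\infty$.
\end{proof}

\section{Sufficiency}\label{s6}
In this section, $\Phi$ and $\Phi(-\,\cdot)$ are $\Lin$-admissible. Let $R\ge1+\max|b_{ij}|/(1-q)$ be a parameter, and let
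\begin{equation}\label{Normal}
\|F\|\le1,\qquad|y|\le R.
\end{equation}
By~\eqref{Rec}, we then have $|y_\omega|\le R$ for all $\omega$.

We first treat a single path $\omega_s=j_1\ldots j_s$, $0\le s\le n$. Its \emph{side atoms} are the atoms $\omega_{s-1}i$ with $1\le s\le n$ and $i\ne j_s$.

\begin{Le}\label{Path}
Under~\eqref{Normal}, the following sums over the side atoms of any path satisfy
\[
\sum_\sigma\dist(y_\sigma,\hat K)\lesssim_R1,\qquad\Big|\sum_\sigma\Phi(y_\sigma)\Big|\lesssim_R1.
\]
\end{Le}
\begin{proof}
All constants in this proof may depend on $R$. Choose any $u_0\in\A$ and any continuation of $j_1,\ldots,j_n$. This defines an orbit. For $k\ne j_s$, put
\[
a_s=x_{\omega_s},\qquad t_{s,k}=x_{\omega_{s-1}k},\qquad w_i^{s,k}=qu_{s-1}+b_{ik},
\]
and let
\[
\eps_s=\sum_{k\ne j_s}|t_{s,k}|,\qquad\eta_{s,i}=\sum_{k\ne j_s}t_{s,k}w_i^{s,k}.
\]
Then $|a_s|\le1$, $a_{s-1}-a_s=\sum_kt_{s,k}$, $|\eta_{s,i}|\lesssim\eps_s$, and $\sum_s\eps_s\le1$. With $e_s=y_{\omega_s}-a_su_s$, formula~\eqref{Rec} reads
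\[
y_{\omega_{s-1}i}=a_s(qu_{s-1}+b_{ij_s})+\eta_{s,i}+qe_{s-1}.
\]
For $i=j_s$, this gives $e_s=\eta_{s,j_s}+qe_{s-1}$. Thus, for $i\ne j_s$,
\begin{equation}\label{Expansion}
y_{\omega_{s-1}i}=a_sv_{s,i}+\eta_{s,i}+q\eta_{s-1,j_{s-1}}+\ldots+q^{s-1}\eta_{1,j_1}+q^se_0.
\end{equation}
Since $a_sv_{s,i}\in\hat K$, the first estimate follows.

Next, apply~\eqref{Q1} at the point $a_sv_{s,i}$ to the increments in~\eqref{Expansion}, in the order written. Estimate the difference along $q^se_0$ by~\eqref{Q2}. In the other differences, take out the factors $q^{s-r}$ by~\eqref{Q3}, and split each $\eta$ into its $m-1$ summands by~\eqref{Q1}. Finally, move the base point from $a_sv_{s,i}$ to $a_rv_{s,i}$ by~\eqref{Q0}, using $|a_s-a_r|\le\eps_{r+1}+\ldots+\eps_s$. The result is
\begin{multline}\label{Linearized}
\Phi(y_{\omega_{s-1}i})=\Phi(a_sv_{s,i})+\sum_{r=1}^s\sum_{k\ne j_r}q^{s-r}\Delta_{t_{r,k}w^{r,k}_{\iota}}\Phi(a_rv_{s,i})\\
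+O\Big(q^{s/2}+\sum_{r=1}^sq^{(s-r)/2}\eps_r\Big),
\end{multline}
where $\iota=i$ if $r=s$ and $\iota=j_r$ if $r<s$. We sum~\eqref{Linearized} over $s\le n$ and $i\ne j_s$. The errors add up to $O(1)$.

Consider the middle terms with fixed $r$ and $k$, and write $a=a_r$ and $t=t_{r,k}$. Extend the summation to all $s\ge r$. This costs $O(q^{n-r})$, which is summable in $r$. If $0<|t|\le|a|$, the extended sum equals $|a|^p$ times the sum in (L) for the function $\Phi(\sign(a)\,\cdot)$, the orbit $(u_{r-1};j_r,j_{r+1},\ldots)$, and the parameter $t/a$. Hence it is $O(|t|)$. If $|a|<|t|$, each difference is $O(|t|^p)$, and the same bound holds. So the middle terms add up to $O(1)$.

It remains to estimate
\begin{equation}\label{Zero}
\sum_{s=1}^n\sum_{i\ne j_s}\Phi(a_sv_{s,i})=\sum_\pm\sum_{s=1}^n(a_s)_\pm^p\,g_s^\pm,\qquad g_s^\pm=\sum_{i\ne j_s}\Phi(\pm v_{s,i}).
\end{equation}
We use the closing argument of Liv\v{s}ic~\cite{Livsic}. For $s\le N$, the vectors $v_{s,i}$ differ by $O(q^s)$ from those of the periodic orbit generated by $j_1\ldots j_N$. By (P) and~\eqref{Q2}, the sums $\sum_{s\le N}g_s^\pm$ are bounded uniformly in $N$. The sequences $(a_s)_\pm^p$ lie in $[0,1]$ and have variation at most $p$. Summation by parts shows that~\eqref{Zero} is $O(1)$; compare with the reduction of scalar mass paths to point masses in~\cite{LZ2}.
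\end{proof}

Inside the side atoms, we use a stopping time.

\begin{Le}\label{Stop}
Under~\eqref{Normal}, there is a finite family $\St$ of disjoint atoms such that
\begin{gather*}
\sum_{\omega\in\St}|y_\omega|^p\lesssim R^{p-1}\|F\|,\\
\Big|S(y,F)-\Phi(y)-\sum_{\omega\in\St}S(y_\omega,F^\omega)\Big|\lesssim_R\|F\|+\dist(y,\hat K).
\end{gather*}
The constant in the first estimate does not depend on $R$.
\end{Le}
\begin{proof}
Let $F$ have depth at most $N$, let $U=\BB_\alpha[F]$, and let $d_n=U_n-U_{n-1}$. Let $\rho_n$ be the random variable that equals $q^{-n}z_\omega$ on each atom $\omega$ of generation $n$. Then
\[
|d_{n+1}|\lesssim\rho_n,\qquad\E\rho_n=m^{-\alpha n}\|F\|.
\]
Let $\tau$ be the first $n$ for which $\rho_0+\ldots+\rho_n>R$. Then $\sum_{n\le\tau}|d_n|\lesssim R$. By Chebyshev's inequality, the event $\{\tau<\infty\}$ has probability $O(\|F\|/R)$. Let $\St$ consist of the atoms of generations $n\le N$ on which $\tau=n$. Then
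\[
\sum_{\omega\in\St}|y_\omega|^p=\E|y+U_\tau|^p\chi_{\{\tau\le N\}}\lesssim R^{p-1}\|F\|.
\]
By~\eqref{Partition},
\[
S(y,F)-\sum_{\omega\in\St}S(y_\omega,F^\omega)=\E\,\Phi(y+U_{\tau\wedge N})-\sum_{\omega\in\St}\Phi(y_\omega),
\]
and the last sum is $O_R(\|F\|)$.

Let $\zeta\in\hat K$ be a point nearest to $y$, and let $d_n'=d_n\chi_{\{n\le\tau\}}$. We apply~\eqref{Q1} with $h_0=y-\zeta$ and $h_n=d_n'$:
\[
\Phi(y+U_{\tau\wedge N})=\Phi(y)+\sum_{n=1}^N\Delta_{d_n'}\Phi(\zeta)+O_R\Big(|y-\zeta|+\sum_{n=1}^Nn|d_n|\Big).
\]
On each atom of generation $n-1$, the $m$ values of $d_n'$ sum to zero. Another application of~\eqref{Q1} gives $|\E\,\Delta_{d_n'}\Phi(\zeta)|\lesssim_R\E|d_n|$. Since $\sum_nn\,\E|d_n|\lesssim\|F\|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{MainTh}]
Fix $N$, and let $C_N$ be the least constant such that
\[
|S(y,F)|\le C_N\max(\|F\|,|y|/R)^p
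\]
for all $y$ and all $F$ of depth at most $N$. It is finite because $\Phi$ is locally bounded. By homogeneity, it is enough to consider pairs that satisfy~\eqref{Normal}.

Starting from the root, pass at each step to a child with the largest value of $z$. Stop at the first atom $\omega_n$ with $z_{\omega_n}\le\frac12$; the case $n=0$ is allowed. The atom $\omega_n$ and the side atoms of this path form a partition $\Pi$, and $z_\sigma\le\frac12$ for all $\sigma\in\Pi$.

Apply Lemma~\ref{Stop} to each pair $(y_\sigma,F^\sigma)$, $\sigma\in\Pi$. Regard the resulting atoms as subatoms of $\sigma$, and let $\St$ be the union of these families. Lemma~\ref{Path} controls the sums of $\Phi(y_\sigma)$ and of $\dist(y_\sigma,\hat K)$ over the side atoms. For $\sigma=\omega_n$, both quantities are $O_R(1)$. Hence, by~\eqref{Partition},
\begin{align*}
|S(y,F)|&\le O_R(1)+\sum_{\omega\in\St}|S(y_\omega,F^\omega)|\le O_R(1)+C_N\sum_{\omega\in\St}\Big(z_\omega^p+\frac{|y_\omega|^p}{R^p}\Big)\\
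&\le O_R(1)+C_N\Big(2^{1-p}+\frac CR\Big),
\end{align*}
where $C$ does not depend on $R$. Choose $R$ so large that $2^{1-p}+C/R<1$. Taking the supremum, we find that $C_N$ is bounded independently of $N$. The case $y=0$ is~\eqref{MainIneq}.
\end{proof}

\section{Verification of the main inequality}\label{s7}
Here we prove Theorem~\ref{Super}. Now $q=1/\sqrt3$, $\Phi(t)=t|t|$, and the indices are taken modulo $3$. Denote the first summand in~\eqref{G} by $\Theta(x,y)$. For $\sigma\ge0$, let
\[
H_\sigma(w)=w^2-(|w|-\sigma)_+^2.
\]
This function is even and convex, and $H_\sigma'(w)=2\min(w,\sigma)$ for $w\ge0$. Considering the cases $|x|\le|y|$ and $|x|>|y|$, we find that
\begin{equation}\label{Huber}
\Theta(x,y)=\Phi(y)+\sign(y)H_{|y|}(x).
\end{equation}
In particular, $G(x,y,z)\ge\Phi(y)-x^2+\sqrt3z^2\ge\Phi(y)$, so the boundary condition holds.

We turn to~\eqref{MI}. Put
\[
x=\sum_jx_j,\quad z=\sum_jz_j,\quad s=qy,\quad y_j=s+x_{j-1}-x_{j+1},\quad w_j=x-2x_j,
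\]
and write $H=H_{|s|}$. The reason for choosing $\Theta$ is the pair of identities
\[
y_j+x_j=s+w_{j+1},\qquad y_j-x_j=s-w_{j-1}.
\]
They give $\sum_j\Theta(x_j,y_j)=\sum_j\Theta(w_j,s)$. By homogeneity, $\Theta(x,y)=3\Theta(qx,s)$. In view of~\eqref{Huber}, the difference between the left and the right hand sides of~\eqref{MI} equals
\begin{multline*}
D=\sign(s)\Big(3H(qx)-\sum_jH(w_j)\Big)+3s_+(3z-|x|)\\
-\sqrt3\sum_j(y_j)_+(3z_j-|x_j|)+\sqrt3\sum_{i<j}(3z_iz_j-x_ix_j).
\end{multline*}
Since $(y_j)_+\le s_++z-z_j$, we have
\[
\frac{\partial D}{\partial z_j}=9s_+-3\sqrt3(y_j)_++3\sqrt3(z-z_j)\ge0.
\]
Thus, we may assume that $z_j=|x_j|$ for all $j$.

Let $c_j=(x_{j-1})_++(x_{j+1})_-$, so that $y_j\le s+c_j$. We claim that
\[
\sum_{i<j}(3z_iz_j-x_ix_j)\ge2\sum_jz_jc_j.
\]
Indeed, the pair $\{j-1,j\}$ contributes $2(x_{j-1})_+z_j+2z_{j-1}(x_j)_-$ to the right hand side. If $x_{j-1}$ and $x_j$ have the same sign, its contribution to each side is $2z_{j-1}z_j$. Otherwise, it contributes $4z_{j-1}z_j$ to the left hand side and at most this much to the right hand side. Since $c_j-(s+c_j)_+=\min(c_j,-s)$, we arrive at
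\begin{equation}\label{Reduced}
D\ge\sign(s)\Big(3H(qx)-\sum_jH(w_j)\Big)+3s_+(3z-|x|)+2\sqrt3\sum_jz_j\min(c_j,-s).
\end{equation}
For $s=0$, the right hand side vanishes. The next two lemmas state exactly that it is non-negative for $s>0$ and for $s<0$.

\begin{Le}\label{Positive}
If $s>0$, then $\sum_jH(w_j)-3H(qx)\le s\big((9-2\sqrt3)z-3|x|\big)$.
\end{Le}
\begin{proof}
We have $|w_j|\le z$ and $\sum_jw_j=x$. Depending on the signs of the $w_j$, the sum $\sum_j|w_j|$ equals either $|x|$ or $|x-2w_k|$ for some $k$. Hence $\sum_j|w_j|\le2z+|x|$. It follows that
\[
\sum_j(|w_j|-q|x|)_+\le2z-(\sqrt3-1)|x|.
\]
If all three terms are positive, this is the previous bound. If not, the sum is at most $2(z-q|x|)$, and $2q>\sqrt3-1$.

Since $0\le H'\le2s$ on the positive semi-axis,
\[
\sum_jH(w_j)-3H(qx)\le s\big(4z-2(\sqrt3-1)|x|\big).
\]
The required bound exceeds this one by $s(5-2\sqrt3)(z-|x|)\ge0$.
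\end{proof}

\begin{Le}\label{Negative}
If $\sigma=-s>0$, then $3H(qx)-\sum_jH(w_j)\le2\sqrt3\sum_jz_j\min(c_j,\sigma)$.
\end{Le}
\begin{proof}
The case $x=0$ is trivial. The substitution $x_j\mapsto-x_{-j}$ changes the sign of $x$ and preserves both sides. So, by homogeneity, we may assume $x=1$. After a cyclic shift, $\mu=x_3$ is the largest of the $x_j$, and $\mu\ge\frac13$.

Since $w_3=1-2\mu$ and $w_1+w_2=2\mu$, we have
\[
\frac13\sum_j|w_j|\ge\rho:=\frac{|1-2\mu|+2\mu}3.
\]
By convexity, the left hand side in the lemma is at most $3(H(q)-H(\rho))$. We may therefore assume $\rho<q$. This forces $\mu<0.7$, and so $\mu(1-\mu)\ge0.21$. Using first $\rho\ge\frac23\mu\ge q\mu$ and then $\rho\ge\frac13$, we get
\begin{align*}
3(H(q)-H(\rho))&\le6\sigma(q-\rho)\le2\sqrt3\,\sigma(1-\mu),\\
3(H(q)-H(\rho))&\le3(q^2-\rho^2)\le\tfrac23\le2\sqrt3\,\mu(1-\mu).
\end{align*}
Thus the left hand side is at most $2\sqrt3(1-\mu)\min(\mu,\sigma)$.

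On the other hand, let $a_j=(x_j)_+$. Then $a_j\le\mu$, $a_1+a_2\ge1-\mu$, and $c_j\ge a_{j-1}$. Therefore,
\[
\sum_jz_j\min(c_j,\sigma)\ge\min\Big(1,\frac\sigma\mu\Big)\sum_ja_ja_{j-1}\ge(1-\mu)\min(\mu,\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Super}]
The boundary condition was checked after~\eqref{Huber}. The main inequality follows from~\eqref{Reduced} and Lemmas~\ref{Positive} and~\ref{Negative}.
\end{proof}

\section{Remarks and an open question}\label{s8}
\begin{Rem}
If $\ell\ge2$ and the $b_{jj}$ are not all equal, no finite set of periodic orbits suffices in (P), even for functions that are smooth on the sphere. Suppose that $d=b_{11}-b_{22}\ne0$, and let $u=b_{11}/(1-q)$. The set $\A$ contains infinitely many points of the line $u+\R d$. If $K$ were covered by finitely many lines through the origin, we would have $qu+b_{ij}\in\R d$ for all $i\ne j$. Summing over $i\ne1$ with $j=1$ gives $(mq-1)u\in\R d$. Then all the $b_{ij}$ lie in $\R d$, which is impossible.

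Given finitely many periodic orbits, take $\Phi\ge0$ that is smooth on the sphere and vanishes exactly on the lines spanned by their vectors $v_{s,i}$. It is positive at some point of $K$. By density, it violates (P) on another periodic orbit.
\end{Rem}

\begin{Rem}\label{Wild}
For $p=2$, there are non-measurable functions that satisfy~\eqref{MainIneq} and are not locally bounded. Let $m\ge3$ and $\Lin=(\Lin_1,\Lin_2)$, where $\Lin_1$ is the orthogonal projection onto $V$. Let $\Lin_2$ be a symmetric rational matrix with zero row sums that is not a multiple of $\Lin_1$. Take a non-zero derivation $\partial$ of the field $\R$, and put $\Phi(y)=y_1\partial y_2-y_2\partial y_1$. This function is $2$-homogeneous and is a quadratic form over $\mathbb Q$. We have
\[
\MV\Phi(y,\xi)=\langle\Lin_1\xi,\Lin_2\partial\xi\rangle-\langle\Lin_2\xi,\Lin_1\partial\xi\rangle=0,
\]
so $\E\,\Phi(\BB_\alpha[F])=0$ for every $F$. However, $\Phi(1,t)=\partial t$ is unbounded on every interval.
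\end{Rem}

The question in~\cite{St} also asks for the whole Bellman function of Example~\ref{Triadic}. We have shown that $\Bell=G$ when $0\le y\le|x|=z$ and when $x=y=0$. Elsewhere we only have the estimate $\Bell\le G$.

\begin{Que}
What is $\Bell$ on the rest of its domain? What is the best constant for the same operator and $\Phi(t)=t|t|^{p-1}$ when $p\ne2$?
\end{Que}

\end{document}
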